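# Manifolds from Platonic solids in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Everitt classified the orientable 3-manifolds of constant curvature obtained by pairing the faces of one Platonic solid. We treat all higher dimensions. We determine which solids yield orientable manifolds and list all the spherical manifolds. Our main result is that the total number of manifolds in dimension $n$ is $2^{(1/2+o(1))n^2}$. We also show that the Davis manifold is not the only closed orientable hyperbolic manifold made from one 120-cell.

## 1. Introduction

A *Platonic solid* is a regular convex polytope $P$ of finite volume in $X=S^n$, $\mathbb E^n$ or $\mathbb H^n$. Hyperbolic solids may have ideal vertices, and spherical solids lie in an open hemisphere. A *Platonic manifold* here is a complete $X$-manifold obtained by pairing the facets of a single such solid by isometries.

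### Previous results

For $n=3$, the orientable Platonic manifolds were listed by Everitt [9], completing work of Best, Lorimer, Richardson–Rubinstein and Prok. Cavicchioli, Spaggiari and Telloni [3] studied the topology of the compact ones. Goerner [10] gave a census of hyperbolic 3-manifolds made from several solids.

In $\mathbb H^4$, Davis [7] obtained a closed orientable manifold from the 120-cell with dihedral angle $2\pi/5$. Ratcliffe and Tschantz [14] showed that its group is the only torsion-free *normal* subgroup of index 14400 in the Coxeter group $[5,3,3,5]$. They also obtained 1171 manifolds, 22 of them orientable, from the ideal 24-cell [13].

In arbitrary dimension, Yu [16, Questions 1 and 2] asked how many facet pairings the $n$-cube has and which manifolds they give. He answered this for a special class of pairings, in which the flat manifolds are the real Bott manifolds. These are classified by Choi, Masuda and Oum [4] and give $2^{(1/2+o(1))n^2}$ examples. For all flat manifolds made from a cube, I know of no published upper bound better than the trivial count of pairings, $2^{(1+o(1))n^2\log_2 n}$.

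### Results

**Theorem A.** *Let $n\ge4$. A Platonic solid yields an orientable manifold if and only if it is one of the following.*

1. *The spherical simplex with dihedral angle $2\pi/3$, when $n+2$ is prime. It yields exactly one manifold, the lens space $L(n+2;1,2,\dots,\frac{n+1}2)$.*
2. *The spherical cube with dihedral angle $2\pi/3$, when $n+1$ is a power of 2. It yields exactly two manifolds: $L(2n+2;1,3,\dots,n)$ and a space form with generalised quaternion group of order $2n+2$.*
3. *The Euclidean cube, or the Euclidean 24-cell.*
4. *In $\mathbb H^4$, the ideal 24-cell, or the 120-cell with dihedral angle $2\pi/5$.*

*The only other solid that might yield a manifold, necessarily non-orientable, is the hyperbolic 120-cell with angle $2\pi/3$.*

So for $n\ge5$, all but at most three Platonic manifolds come from the Euclidean cube. The main theorem counts them.

**Theorem B.** *The number of facet pairings of the Euclidean $n$-cube that yield a flat manifold is at most*
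$$2^{\,n^2/2+O(n^{31/16}\log n)}.$$
*For $n\ge4$ they yield at least $2^{(n-2)(n-3)/2}/(4^n n!)$ orientable manifolds with pairwise non-isomorphic fundamental groups.*

*Consequently there are $2^{(1/2+o(1))n^2}$ Platonic $n$-manifolds. This holds whether or not we require orientability, and whether we count up to homotopy equivalence, homeomorphism or similarity.*

**Theorem C.** *The 120-cell with angle $2\pi/5$ has at least 92 facet pairings, inequivalent under its symmetries, each yielding a closed orientable hyperbolic manifold that is not homotopy equivalent to the Davis manifold.*

The main new result is the upper bound in Theorem B, with its sharp constant $1/2$. To my knowledge Theorem C and the elementary spherical classification are also new. Theorem C shows that the word "normal", omitted in the account of [14] in [12], is needed. The $\mathbb H^4$ case of Theorem A is known (see [12]). The lower bound in Theorem B uses real Bott manifolds and is essentially known; we include a short proof.

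We do not enumerate the four-dimensional Euclidean and hyperbolic manifolds, and we leave open the non-orientable case at the end of Theorem A. None of our arguments uses a computer.

## 2. Proof of Theorem A

The reduction in [9, §§2–3] works in every dimension. If $P$ yields a manifold, its dihedral angle is $2\pi/p$ for an integer $p\ge3$, and its reflected copies form a regular tessellation of $X$. Let $\Gamma$ be the Coxeter group of symmetries of this tessellation. Every isometry between facets of $P$ extends to a symmetry of $P$. Hence the pairings that yield manifolds correspond bijectively to the subgroups $K\le\Gamma$ acting freely on $X$ and simply transitively on the tiles.

For $n\ge4$, the regular tessellations by Platonic solids are as follows [5], [11, §§2.4, 2.5, 6.9].

- In $S^n$: $\{3,\dots,3\}$, $\{3,\dots,3,4\}$, $\{4,3,\dots,3\}$.
- In $\mathbb E^n$: the cubical tessellation and, for $n=4$, $\{3,4,3,3\}$ and $\{3,3,4,3\}$.
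- In $\mathbb H^4$: $\{3,3,3,5\}$, $\{4,3,3,5\}$, $\{3,4,3,4\}$ and $\{5,3,3,p\}$ for $p=3,4,5$.
- In $\mathbb H^5$: $\{3,3,3,4,3\}$.

An element of $K$ preserving a face in $X$ fixes its centre, so it is trivial. Thus if each $k$-face lies in $d$ tiles, the $k$-faces of $P$ are identified in classes of exactly $d$. Divisibility excludes these cases:

| Tessellation | Faces of $P$ | $d$ |
|---|---|---|
| $\{3,\dots,3,4\}$ | $n+1$ vertices | $2^n$ |
| $\{3,3,4,3\}$ | 32 ridges | 3 |
| $\{3,3,3,5\}$ | 5 facets | 2 |
| $\{4,3,3,5\}$ | 24 ridges | 5 |
| $\{5,3,3,4\}$ | 600 vertices | 16 |
| $\{3,3,3,4,3\}$ | 80 ridges | 3 |

A manifold from $\{5,3,3,3\}$ would have $\chi=120-300+240-60+1=1$. A closed orientable hyperbolic 4-manifold has signature zero and hence even $\chi$, so this manifold would be non-orientable.

The Euclidean cube and 24-cell are Voronoi cells of lattices, so they yield tori. The solids in item 4 yield orientable manifolds by [13] and [7]. Two spherical cases remain.

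**The simplex.** Here $\Gamma=S_{n+2}$ acts on the sum-zero hyperplane of $\mathbb R^{n+2}$, and $K$ is a regular permutation group. An element of $K$ of order $d$ has a fixed subspace of dimension $(n+2)/d-1$. So the action is free exactly when every nontrivial element has order $n+2$, that is, when $n+2$ is prime. Then $K$ is generated by an $(n+2)$-cycle, whose eigenvalues give the stated lens space.

**The cube.** Here $K$ is a group of signed permutations acting regularly on $\{\pm e_1,\dots,\pm e_{n+1}\}$, so it has order $2n+2$. An element of odd order fixes the sum of the vectors in its orbit of $e_1$. This sum has an odd number of terms and so is nonzero. Freeness therefore forces $K$ to be a 2-group.

The only involution acting freely on the sphere is $-1$. A 2-group with a unique involution is cyclic or generalised quaternion. In either case the signed permutation representation is induced from the nontrivial character of the subgroup of order 2, so it is unique.

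Conversely, this induced representation is regular on the signed basis. It is free on the sphere because every nontrivial subgroup contains $-1$. In the cyclic case the eigenvalues of a generator are the primitive $(2n+2)$-th roots of unity, which gives the stated lens space. ∎

## 3. Cube groups and the lower bound

Let $B_n$ be the group of signed permutation matrices. A *cube group* is a torsion-free subgroup $K\le\mathbb Z^n\rtimes B_n$ acting simply transitively on $\mathbb Z^n$. By §2, cube groups correspond to the pairings counted in Theorem B.

For a strictly lower triangular matrix $A$ over $\mathbb F_2$, let $K_A$ consist of the maps
$$u\longmapsto x+\operatorname{diag}\big((-1)^{(Ax)_i}\big)\,u,\qquad x\in\mathbb Z^n.$$
This is a group because sign changes act trivially modulo 2. If $i$ is the first index with $x_i\ne0$, the map translates the $i$-th coordinate nontrivially. So $K_A$ is a cube group.

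Take row 1 of $A$ to be zero. For $2\le i\le n-1$, take any admissible row $i$ with $A_{i,i-1}=1$. Take row $n$ to be the sum of the others. This gives $2^{(n-2)(n-3)/2}$ matrices. Their rows sum to zero, so $K_A$ preserves orientation. For $n\ge4$ the rows are distinct, so the coordinate axes are the only lines invariant under all linear parts of $K_A$.

By Bieberbach's theorem, an isomorphism $K_A\cong K_{A'}$ between two such groups is conjugation by an affine map. This map must be a permutation of coordinates followed by maps $u_i\mapsto c_iu_i+d_i$.

In each coordinate, both groups act by maps $u\mapsto\pm u+k$ with $k\in\mathbb Z$, including $u\mapsto u+1$. Hence $c_i=\pm1$. If reflections occur in coordinate $i$, then $d_i\in\frac12\mathbb Z$. Otherwise $d_i$ does not affect the conjugation. Integer translations normalise $K_{A'}$, so we may take every $d_i\in\{0,\frac12\}$.

Each isomorphism class therefore contains at most $4^n n!$ of these groups. This proves the lower bound in Theorem B.

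## 4. The upper bound

Put $V=\{\pm e_1,\dots,\pm e_n\}$ and $N=2n$, and assume $N$ is large. Let $K$ be a cube group. For $x\in V$, let $g_x\in K$ be the element with $g_x(0)=x$. Let $\sigma_x$ be the inverse of its linear part, viewed as a permutation of $V$. Write
$$x\cdot y=\sigma_x(y),\qquad x^*=-(x\cdot x).$$
The $g_x$ generate $K$, so the products $x\cdot y$ determine $K$. We have $g_{x^*}=g_x^{-1}$ and $\sigma_{x^*}=\sigma_x^{-1}$. Since $K$ is torsion-free, $*$ is an involution without fixed points. Moreover,
$$g_x\,g_{x\cdot y}=g_y\,g_{y\cdot x},\tag{1}$$
$$\sigma_{x\cdot y}\,\sigma_x=\sigma_{y\cdot x}\,\sigma_y,\tag{2}$$
$$(x\cdot y)\cdot x^*=(y\cdot x)^*.\tag{3}$$
Indeed, both sides of (1) send $0$ to $x+y$. Taking linear parts gives (2), and applying (2) to $-x$ gives (3). Identity (2) is Rump's cycle set identity [15], and versions of (1)–(3) appear in [16].

The proof first records a small amount of information about $K$, an idea adapted from Ashford and Riordan's enumeration of racks [2]. This divides $V$ into blocks, and it remains to count the ways in which pairs of blocks can act on each other. We show that too much freedom on even four such pairs contradicts (2) or forces torsion. A Sauer–Shelah argument then gives the count.

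### 4.1. The record

For $S\subseteq V$, the *blocks* are the orbits on $V$ of the group generated by $*$ and the $\sigma_s$ with $s\in S$. They have even size. A block is *small* if its size is at most $N^{1/16}$, and *large* otherwise.

Two distinct small blocks $C,C'$ are *compatible* if $\sigma_yC'=C'$ for all $y\in C$ and $\sigma_zC=C$ for all $z\in C'$. A *cell* is an unordered pair of compatible blocks. Put $t=\lceil N^{1/8}\rceil$.

**Lemma 1.** *To each cube group one can assign a record of $O(N^{31/16}\log N)$ bits that determines:*

- *(a) the involution $*$, a set $S\subseteq V$, and $\sigma_s$, $y\cdot s$, $\sigma_{y\cdot s}$ for all $s\in S$ and $y\in V$;*
- *(b) the set of cells, and all products except those between the two blocks of a cell;*
- *(c) a partition of all but $O(N^{15/16})$ small blocks into "teams" of $t$ pairwise compatible blocks, and all products within each team.*

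*Proof.* Put $D=N^{1/4}$ and $L=N^{1/16}$. Recording one product costs $O(\log N)$ bits, and one permutation costs $O(N\log N)$ bits.

(a) Call $w$ a *neighbour* of $y$ if $w=x\cdot y$ for some $x$. This relation is symmetric. Call $w$ *heavy* if it has at least $D$ neighbours, and *light* otherwise.

For heavy $w$, choose at least $D$ expressions $w=x_i\cdot y_i$ with distinct $y_i$. The $x_i$ are then distinct. So are the elements $x_i'=y_i\cdot x_i$, because $(x_i')^*=w\cdot x_i^*$ by (3). Each element of $V$ thus lies in at most three of the sets $\{x_i,y_i,x_i'\}$, so at least $D/9$ of these sets are pairwise disjoint.

A random subset of $V$ of density $1/L$ contains none of them with probability at most $\exp(-D/(9L^3))=\exp(-N^{1/16}/9)$. Hence some $R\subseteq V$ with $|R|\le2N/L$ contains such a triple for every heavy $w$. Record $\sigma_r$ for $r\in R$, and one triple for each heavy $w$. By (2), this determines $\sigma_w$ for all heavy $w$.

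Call $s$ *good* if it has at most $D^2$ light neighbours. At most $N/D$ elements are not good. Starting from $S=\emptyset$, keep adding a good element to $S$ whenever this reduces the number of blocks by at least $N/D$. The process stops with $|S|\le D$.

Record $*$, the set $S$, the $\sigma_s$, and all products $y\cdot s$. Also record $\sigma_w$ for the at most $D^3$ light neighbours $w$ of elements of $S$. This gives (a).

(b) Say that $(x,y)$ is *known* if both $x\cdot y$ and $y\cdot x$ are determined. If $(x,y)$ is known, then so are
$$(s\cdot x,\ s\cdot y)\quad(s\in S),\qquad\text{and}\qquad(x^*,\ x\cdot y).\tag{4}$$
For the first, use $(s\cdot x)\cdot(s\cdot y)=\sigma_{x\cdot s}(x\cdot y)$ and the same formula with $x,y$ exchanged. For the second, use $x^*\cdot(x\cdot y)=y$ and (3).

The moves (4) are permutations of $V\times V$, and the first coordinates of each orbit fill a block. So the pairs with $x$ in a large block form at most $N^2/L$ orbits. Record one pair from each orbit, with its two products. This determines all products involving a large block.

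If $\sigma_x$ fails to preserve $k$ blocks, adding $x$ to $S$ would reduce the number of blocks by at least $k/2$. Thus $k<2N/D$ for good $x$. Including the other $x$, there are at most $3N^2/D$ pairs $(x,C)$ with $\sigma_xC\neq C$. So there are at most $3N^{7/4}$ incompatible pairs of small blocks.

Record these pairs and the $O(N^{7/4}L^2)=O(N^{15/8})$ products across them. Also record the at most $NL$ products inside single small blocks. This gives (b).

(c) By Turán's theorem, any $r$ small blocks include at least $r^2/(r+6N^{7/4})$ pairwise compatible ones. We can therefore remove teams until $O(N^{15/16})$ small blocks remain. There are at most $NtL$ products within teams. ∎

Fix a record, and let $\mathcal F$ be the set of cube groups with that record. It suffices to prove
$$|\mathcal F|\le2^{\,n^2/2+O(N^{31/16}\log N)}.\tag{5}$$

### 4.2. One cell

The *table* of $K\in\mathcal F$ on a cell $c=\{C,C'\}$ is the pair $(\alpha,\beta)$, where
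$$\alpha_y=\sigma_y|_{C'}\quad(y\in C),\qquad \beta_z=\sigma_z|_C\quad(z\in C').$$
A member of $\mathcal F$ is determined by its tables. Let $\Omega_c$ be the set of tables on $c$ that occur in $\mathcal F$. Write $|C|=2m$ and $|C'|=2m'$, and put $k_c=2^{mm'}$. The half-sizes of all blocks sum to $n$, so
$$\prod_c k_c\le2^{n^2/2}.\tag{6}$$

For two tables $(\alpha,\beta),(\alpha',\beta')\in\Omega_c$, put $\delta_y=\alpha_y^{-1}\alpha'_y$. By (2), $\sigma_{s\cdot y}=\sigma_{y\cdot s}\sigma_y\sigma_s^{-1}$. For $s\in S$, the two outer factors are fixed by the record. Together with $\sigma_{y^*}=\sigma_y^{-1}$, this gives on $C'$
$$\delta_{s\cdot y}=\sigma_s\delta_y\sigma_s^{-1}\quad(s\in S),\qquad\delta_{y^*}=\alpha_y\delta_y^{-1}\alpha_y^{-1}.\tag{7}$$

**Lemma 2.**

- *(a) Within $\Omega_c$, any one $\alpha_y$ determines $\alpha$, and any one $\beta_z$ determines $\beta$.*
- *(b) If $\max(m,m')\ge32$, then $|\Omega_c|\le k_c$.*

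*Proof.* (a) By (7), the set $\{y\in C:\delta_y=1\}$ is invariant under $*$ and the $\sigma_s$. It is therefore empty or all of $C$. The same argument applies to $\beta$.

(b) Suppose $m\le m'$. If all pairs in $\{z\}\times C$ are known for some $z\in C'$, the moves (4) give the same for $s\cdot z$ and $z^*$. Hence the whole table is known. Thus
$$|\Omega_c|\le(4mm')^{2m}\le(2m')^{4m}\le2^{mm'}$$
when $m'\ge32$. ∎

### 4.3. Four cells

This is the key step.

**Lemma 3.** *Let $C_1,C_2$ be distinct blocks of one team and $C_1',C_2'$ distinct blocks of another, such that each $\{C_i,C_j'\}$ is a cell. Identify $C_1,C_2$ with a set $C$ of size $2m$, and $C_1',C_2'$ with a set $C'$ of size $2m'$, respecting $*$.*

*Let $Q$ be a set of tables on $(C,C')$. Suppose that each of the $|Q|^4$ assignments of members of $Q$ to the four cells is realised by a group in $\mathcal F$. Then $|Q|\le2^{mm'}$.*

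*Proof.* Write $(\alpha^q,\beta^q)$ for the table $q\in Q$.

**Step 1: differences of tables commute.** Fix $y\in C$, with copies $y_1\in C_1$ and $y_2\in C_2$. Let $u,v\in C$ correspond to $y_1\cdot y_2$ and $y_2\cdot y_1$ respectively. These elements are fixed by the record.

Put table $q$ on $\{C_1,C_1'\}$ and table $r$ on $\{C_2,C_1'\}$. Restricting (2) to $C_1'$ gives
$$\alpha^r_u\,\alpha^q_y=\alpha^q_v\,\alpha^r_y\qquad\text{for all }q,r\in Q.$$
Comparing two choices $q,q'$, we obtain
$$(\alpha^q_v)^{-1}\alpha^{q'}_v=\alpha^r_y\,\big[(\alpha^q_y)^{-1}\alpha^{q'}_y\big]\,(\alpha^r_y)^{-1}.\tag{8}$$
The left side does not depend on $r$. Hence $(\alpha^r_y)^{-1}\alpha^{r'}_y$ commutes with $(\alpha^q_y)^{-1}\alpha^{q'}_y$ for all $q,q',r,r'$. These elements therefore generate an abelian group $G'\le\operatorname{Sym}(C')$.

Symmetrically, for a fixed $z\in C'$ the elements $(\beta_z^q)^{-1}\beta_z^{q'}$ generate an abelian group $G\le\operatorname{Sym}(C)$. By Lemma 2(a), $|Q|\le|G|\,|G'|$.

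**Step 2: the case $m,m'\ge2$.** The order of an abelian permutation group of degree $d$ is at most the product of its orbit lengths, and so at most $3^{d/3}$.

If $m=m'=2$, then $|G|,|G'|\le4$, so $|Q|\le2^4$. Otherwise $m+m'\le\frac56mm'$, and
$$|Q|\le3^{2(m+m')/3}\le3^{5mm'/9}<2^{mm'}.$$

By symmetry we may now assume $m=1$, so $C=\{y,y^*\}$. We shall prove $|Q|\le2m'$, which suffices because $2m'\le2^{m'}$.

**Step 3: the structure of $Q$ when $m=1$.** Suppose that $y_1\cdot y_2=y_2^*$ and $y_2\cdot y_1=y_1^*$. Then (1) makes $g_{y_1}g_{y_2}^{-1}$ an involution, which is impossible.

After exchanging $C_1$ and $C_2$ if necessary, we therefore have $v=y$ in (8). Taking $r=q$ there shows that the permutations $\alpha_y^q$, $q\in Q$, commute.

Since $|C|=2$, Lemma 2(a) shows that at most two different $\beta$ occur. If two occur, they disagree on every product $z\cdot y'$ with $z\in C'$ and $y'\in C$. Partition $Q=Q_+\sqcup Q_-$ according to $\beta$, with $|Q_+|\ge|Q_-|$.

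*Claim. For any $y'\in C$ and $z\in C'$, the map $q\mapsto\alpha^q_{y'}(z)$ is injective on each of $Q_+$ and $Q_-$.*

Take two tables $(\alpha,\beta)$ and $(\alpha',\beta)$ in $Q$. By commutativity and (7), $\delta_{y^*}=\delta_y^{-1}$. So $\delta_y$ and $\delta_{y^*}$ have the same fixed set $Z\subseteq C'$. By (7), each $\sigma_s$ with $s\in S$ preserves $Z$.

If $z\in Z$, put $y''=\beta_z(y)$. Then (3) gives
$$\alpha_{y''}(z^*)=(\alpha_yz)^*=(\alpha'_yz)^*=\alpha'_{y''}(z^*),$$
so $z^*\in Z$. Since $C'$ is a block, $Z$ is empty or all of $C'$. This proves the claim.

**Step 4: too many tables force torsion.** Suppose $|Q|>2m'$. By the claim, both $Q_+$ and $Q_-$ are nonempty.

Choose $a\in C_1$, $b\in C_2$, $x\in C_1'$ and $z\in C_2'$. Put $a'=b\cdot a^*\in C_1$ and $b'=a'\cdot b^*\in C_2$. Define $x'\in C_1'$ and $z'\in C_2'$ from $x,z$ in the same way. These four elements depend only on the record. By (1), every group in $\mathcal F$ satisfies
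$$(g_ag_b)^{-1}=g_{a'}g_{b'},\qquad(g_xg_z)^{-1}=g_{x'}g_{z'}.\tag{9}$$

Define pairs $(y_{ij},w_{ij})\in C_i\times C_j'$ by
$$\begin{aligned}(y_{11},w_{11})&=(a,\,x'),&(y_{12},w_{12})&=(a',\,(z')^*),\\(y_{21},w_{21})&=(b^*,\,x),&(y_{22},w_{22})&=((b')^*,\,z^*).\end{aligned}$$
For $u\in C_i$, let $T_{ij}(u)\subseteq C_j'$ be the set of values of $y_{ij}\cdot w_{ij}$ over those tables in $Q$ for which $w_{ij}\cdot y_{ij}=u$. By Step 3, the two sets $T_{ij}(u)$ have sizes $|Q_+|$ and $|Q_-|$, in some order.

Fix $j$. For at least three of the four pairs $(u_1,u_2)\in C_1\times C_2$ we have
$$|T_{1j}(u_1)|+|T_{2j}(u_2)|\ge|Q|>|C_j'|,$$
so these two sets meet. Some pair $(u_1,u_2)$ therefore works for both values of $j$. Choose $v_j\in T_{1j}(u_1)\cap T_{2j}(u_2)$.

The four tables can be prescribed independently, so some $K\in\mathcal F$ has
$$w_{ij}\cdot y_{ij}=u_i,\qquad y_{ij}\cdot w_{ij}=v_j\qquad(i,j=1,2).$$
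In this group, (1) gives
$$f_{ij}:=g_{w_{ij}}^{-1}g_{y_{ij}}=g_{u_i}g_{v_j}^{-1}.$$
The second expression shows that $f_{11}f_{21}^{-1}f_{22}f_{12}^{-1}=1$. Substituting the first expression gives
$$g_ag_bg_xg_z=g_{x'}g_{z'}g_{a'}g_{b'}.$$
By (9), this says that $h=g_ag_bg_xg_z$ equals its own inverse.

Since $K$ is torsion-free, $h=1$, that is, $g_ag_b=g_{x'}g_{z'}$. Evaluating at $0$ gives
$$a+(a^*\cdot b)=x'+((x')^*\cdot z').$$
This vector is nonzero because $b\ne a^*$. A nonzero sum of two elements of $V$ determines its summands. But the summands on the left lie in $C_1\cup C_2$, and those on the right lie in $C_1'\cup C_2'$. This contradiction proves the lemma. ∎

### 4.4. Counting

We use a form of the Sauer–Shelah lemma; see [1] and [6] for results of this type.

Let $\mathcal A\subseteq\prod_{c\in I}\Omega_c$, with all sets finite, and let $k_c\ge1$ be integers. A *box* of $\mathcal A$ is a set $W\subseteq I$ together with subsets $Q_c\subseteq\Omega_c$ of size $k_c+1$ for $c\in W$, such that the projection of $\mathcal A$ to $W$ contains $\prod_{c\in W}Q_c$. The empty set $W$ counts as a box when $\mathcal A\ne\emptyset$. Let $b(\mathcal A)$ be the number of boxes.

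**Lemma 4.** $|\mathcal A|\le b(\mathcal A)\prod_{c\in I}k_c$.

*Proof.* Induct on $|I|$, the case $I=\emptyset$ being clear. Fix $c\in I$, and let $\mathcal A'$ be the projection of $\mathcal A$ that forgets $c$. For each $(k_c+1)$-subset $Q\subseteq\Omega_c$, let $\mathcal A_Q$ consist of the points of $\mathcal A'$ that extend to $\mathcal A$ by every value in $Q$.

Since $e\le k_c+\binom e{k_c+1}$ for every integer $e\ge0$, counting the extensions of each point of $\mathcal A'$ gives
$$|\mathcal A|\le k_c|\mathcal A'|+\sum_Q|\mathcal A_Q|.$$
A box of $\mathcal A'$ is a box of $\mathcal A$, and so is a box of $\mathcal A_Q$ with $Q$ adjoined at $c$. Thus $b(\mathcal A')+\sum_Qb(\mathcal A_Q)\le b(\mathcal A)$, and the induction hypothesis finishes the proof. ∎

Regard $\mathcal F$ as a subset of $\prod_c\Omega_c$, where $c$ runs over the cells, and consider a box $(W,(Q_c))$. No cell within a team belongs to $W$, because its table is recorded. By Lemma 2(b), both blocks of every cell in $W$ have size less than 64.

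Identify each block of size $2m<64$ with a standard set of that size, respecting $*$. The cells of $W$ between two given teams form a bipartite graph with $t$ vertices on each side. Colour each edge $c$ by $(m,m',Q_c)$. The number of colours is bounded by an absolute constant.

By Lemma 3, there is no monochromatic 4-cycle. A bipartite graph on $t+t$ vertices with no 4-cycle has $O(t^{3/2})$ edges, by the Kővári–Sós–Turán theorem. Summing over colours and pairs of teams, and adding the cells that meet a block outside the teams, we get
$$|W|=O\big((N/t)^2\,t^{3/2}+N\cdot N^{15/16}\big)=O(N^{31/16}).$$

There are fewer than $N^2$ cells, and boundedly many choices of $Q_c$ for each $c\in W$. Hence $b(\mathcal F)\le2^{O(N^{31/16}\log N)}$. Lemma 4 and (6) now give (5).

Summing over all records proves the upper bound in Theorem B. Its last assertion follows from the two bounds and Theorem A. ∎

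## 5. Proof of Theorem C

Let $\Gamma=[5,3,3,5]=\langle s_1,\dots,s_5\rangle$, with generators in the order of the diagram. The symmetry group of the 120-cell $P$ is $H=\langle s_1,\dots,s_4\rangle$, of type $H_4$ and order 14400. The generator $s_5$ is the reflection in a facet of $P$. Let $s_0\in H$ be the reflection exchanging this facet with the opposite one.

We use the following facts about the group $K$ of the Davis manifold [7], [14]:

- $K$ is generated by the $H$-conjugates of the translation $s_5s_0$;
- $K$ is torsion-free and orientation-preserving, and $\Gamma=K\rtimes H$;
- $H_1(K;\mathbb Z)\cong\mathbb Z^{24}$.

Let $\rho:\Gamma\to H$ be the projection, and put $a=s_2s_3$, a rotation of order 3. On $\operatorname{Hom}(K,\mathbb F_3)\cong\mathbb F_3^{24}$ we have $(a-1)^3=0$. So the $a$-invariant homomorphisms form a space of dimension at least 8. For each nonzero invariant $\varphi$, put
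$$K_\varphi=\{k\,a^{\varphi(k)}:k\in K\}.$$
This is the kernel of the homomorphism $\psi:K\rtimes\langle a\rangle\to\mathbb F_3$ given by $\psi(ka^i)=i-\varphi(k)$. It preserves orientation and acts simply transitively on the tiles. Different $\varphi$ give different groups.

**$K_\varphi$ is torsion-free.** A nontrivial torsion element $\gamma\in K_\varphi$ would have order 3, with $\rho(\gamma)=a^{\pm1}$. It is conjugate into a maximal finite standard parabolic subgroup. These are $H$, the group $H'=\langle s_2,\dots,s_5\rangle$, two groups of type $H_3\times A_1$, and one of type $I_2(5)\times I_2(5)$. Every element of order 3 in the last three lies in $H$ or $H'$.

Both $H$ and $H'$ contain $a$, and $\rho$ maps each of them isomorphically onto $H$. Hence $\gamma$ is conjugate in $\Gamma$ to $a^{\pm1}$.

Since $\Gamma=KH$, we can write $\gamma=khk^{-1}$ with $k\in K$ and $h\in H$. Applying $\rho$ gives $h=a^{\pm1}$. Then $\psi(\gamma)=\pm1$, a contradiction.

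**$\mathbb H^4/K_\varphi$ is not the Davis manifold.** Let $\tau=(1+\sqrt5)/2$. The group $\Gamma$ preserves the $\mathbb Z[\tau]$-span of its simple roots $r_1,\dots,r_5$. Their Gram matrix is tridiagonal, with diagonal entries 2 and off-diagonal entries $-\tau,-1,-1,-\tau$.

Reduce modulo $\sqrt5$, so that $\tau$ becomes $3\in\mathbb F_5$. The leading principal minors become $2,0,3,1,0$. The radical of the form is therefore a line, on which $\Gamma$ acts trivially. The quotient $U$ by this line is nondegenerate, with basis $r_1,\dots,r_4$.

In $U$, both $r_5$ and the root of $s_0$ have norm 2 and lie on the line orthogonal to $r_1,r_2,r_3$. They thus agree up to sign. Hence $s_5s_0$ acts trivially on $U$, and so does all of $K$. It follows that
$$\operatorname{tr}(kh)\equiv\operatorname{tr}(h)\pmod{\sqrt5}\qquad(k\in K,\ h\in H).$$

Every element of $K$ therefore has trace congruent to $5\equiv0$. But $K_\varphi$ contains elements of trace congruent to $\operatorname{tr}(a)=2$. The two groups are not conjugate in $O(4,1)$, so by Mostow rigidity they are not isomorphic.

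**Counting the pairings.** The root system $H_4$ has 200 subsystems of type $A_2$, all conjugate. So the normaliser of $\langle a\rangle$ in $H$ has order $14400/200=72$.

If $h\in H$ conjugates $K_\varphi$ to $K_{\varphi'}$, applying $\rho$ shows that $h$ normalises $\langle a\rangle$. Hence there are at least $\lceil(3^8-1)/72\rceil=92$ inequivalent pairings. We do not claim that the resulting manifolds are pairwise non-isometric. ∎

## References

1. V. E. Alekseev, On the entropy values of hereditary classes of graphs, *Discrete Math. Appl.* 3 (1993).
2. M. Ashford and O. Riordan, Counting racks of order $n$, arXiv:1607.07036.
3. A. Cavicchioli, F. Spaggiari and A. I. Telloni, Topology of compact space forms from Platonic solids I, II, *Topology Appl.* 156 (2009), 157 (2010).
4. S. Choi, M. Masuda and S. Oum, Classification of real Bott manifolds and acyclic digraphs, arXiv:1006.4658.
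5. H. S. M. Coxeter, Regular honeycombs in hyperbolic space, *Proc. ICM 1954*, vol. III.
6. A. Daniely, M. Schapira and G. Shahaf, Inapproximability of truthful mechanisms via generalizations of the VC dimension, *Proc. STOC* (2015).
7. M. W. Davis, A hyperbolic 4-manifold, *Proc. Amer. Math. Soc.* 93 (1985), 325–328.
8. H. S. M. Coxeter, *Regular Polytopes*, Dover, 1973 (face numbers used in §2).
9. B. Everitt, 3-manifolds from Platonic solids, *Topology Appl.* 138 (2004), 253–263; arXiv:math/0104182.
10. M. Goerner, A census of hyperbolic Platonic manifolds and augmented knotted trivalent graphs, *New York J. Math.* 23 (2017), 527–553.
11. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
12. B. Martelli, Hyperbolic four-manifolds, arXiv:1512.03661.
13. J. G. Ratcliffe and S. T. Tschantz, The volume spectrum of hyperbolic 4-manifolds, *Experiment. Math.* 9 (2000).
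14. J. G. Ratcliffe and S. T. Tschantz, On the Davis hyperbolic 4-manifold, *Topology Appl.* 111 (2001).
15. W. Rump, A decomposition theorem for square-free unitary solutions of the quantum Yang–Baxter equation, *Adv. Math.* 193 (2005).
16. L. Yu, Cubes and generalized real Bott manifolds, arXiv:1101.4452.
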